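\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\tsvect}{\widetilde{\mathfrak{svect}}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\newcommand{\ssec}{\subsection*}
\newcommand{\stmtname}{}
\newtheorem*{stmt}{\stmtname}
\newenvironment{statement}[1]
  {\renewcommand{\stmtname}{#1}\begin{stmt}}{\end{stmt}}

\begin{document}

\title[Invariant polynomials on Lie superalgebras]
{A short proof of Sergeev's theorem on\\ the invariant polynomials
on Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a finite dimensional Lie superalgebra with Cartan
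subalgebra $\fh$. Sergeev proved, case by case for most of the simple
$\fg$ and their relatives, that a polynomial on $\fh$ extends to an
invariant polynomial on $\fg$ if and only if it extends to one on each
subalgebra of rank one.

We give a uniform proof which needs only the Poincar\'e--Birkhoff--Witt
theorem. The polynomial has a unique invariant extension to a power
series in the root coordinates, with rational coefficients. Each
coefficient either comes from a single subalgebra of rank one or admits
two coprime denominators. So there are no poles, and by homogeneity the
series terminates.

The argument applies to every finite dimensional Lie superalgebra and
proves, with the appropriate definition of the rank one subalgebras,
the generalization conjectured by Sergeev.
\end{abstract}

\maketitle

\section*{Introduction}

All Lie superalgebras below are complex and finite dimensional.

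\ssec{0.1. Lie algebras}
For a semisimple Lie algebra $\fg$, Chevalley's theorem identifies
$S(\fg^*)^\fg$ with the algebra of Weyl group invariants in $S(\fh^*)$.
The usual proof constructs invariants from traces of representations.
One can instead extend a given polynomial directly. For $\fr{sl}(2)$,
the invariant extension of $f(a)$ to the matrices
$\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ is
\[
f\bigl(\sqrt{a^2+bc}\,\bigr)=f(a)+\frac{f'(a)}{2a}\,bc+\cdots .
\]
This series in $b,c$ exists for every $f$, and it is a polynomial
exactly when $f$ is even. We will use such a series for an arbitrary
$\fg$.

\ssec{0.2. Lie superalgebras}
A \emph{Cartan subalgebra} $\fh$ of a Lie superalgebra $\fg$ is the
generalized zero weight space of a Cartan subalgebra $\fh_\ev$ of
$\fg_\ev$, see \cite{PS}. The generalized weight spaces of $\fh_\ev$
give the root decomposition
\[
\fg=\fh\oplus\bigoplus_{\alpha\in R}\fg_\alpha,\qquad
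R\subset\fh_\ev^*\setminus\{0\},\qquad
[\fg_\alpha,\fg_\beta]\subset\fg_{\alpha+\beta}.
\]
We call $\fh$ \emph{diagonal} if it is even and $\ad\fh$ is
diagonalizable on $\fg$. Put $\tilde R=R\cap(-R)$. A root $\alpha$
defines two subalgebras of rank one:
\[
\fg(\alpha)=\text{the subalgebra generated by }\fh,\ \fg_\alpha,\
\fg_{-\alpha};\qquad
\fg[\alpha]=\fh\oplus\bigoplus_{\beta\in R\cap\C\alpha}\fg_\beta .
\]
For any Lie superalgebra $\fa$ with Cartan subalgebra $\fh$, let
$I(\fa)$ be the image of the restriction map $S(\fa^*)^\fa\to S(\fh^*)$.
It is a graded subalgebra of $S(\fh^*)^\fh$. An empty intersection of
such subalgebras is understood to be $S(\fh^*)^\fh$.

\ssec{0.3. Earlier results}
After the work of Berezin \cite{Be} and Kac \cite{K2}, Sergeev \cite{S}
determined $I(\fg)$ for
\[
\fr{gl},\ \fr{sl},\ \fr{psl},\ \fr{osp},\ \fr{pe},\ \fr{spe},\
\fr{osp}_\alpha(4|2),\ \fr{ag}_2,\ \fr{ab}_3,\
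\fr{vect},\ \fr{svect},\ \tsvect .\tag{0.1}
\]
He constructs the invariants separately for each type, from
supercharacters of finite dimensional modules.

Two uniform proofs are known for parts of this list. For superalgebras
with a Cartan matrix, Kac \cite{K3} builds central elements of a
completion of $U(\fg)$ by a recursion whose denominators are Shapovalov
determinants, and Gorelik \cite{G} proved that the recursion stops.
This describes the center of $U(\fg)$, which is a finer result.
Alldridge, Hilgert and Zirnbauer \cite{AHZ} study the singularities of a
radial component map. They treat symmetric pairs, and they need an even
nondegenerate invariant form and a reductive even part. Neither proof
covers the periplectic or the vectorial series. The recent work
\cite{RSS} on symmetric pairs proceeds case by case and uses \cite{S},
and \cite{RSSS} takes the restriction theorem as an input.

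We borrow from this literature. The plan of solving recursively with
rational coefficients and then removing the poles is that of Kac and
Gorelik. The triangular system in Proposition 1.3 is a form of the
radial component calculation, cf.\ \cite{Be}, \cite{AHZ}. Testing
regularity on one root hyperplane at a time is classical as well,
cf.\ \cite{LR}. What appears to be new is to expand in all the root
coordinates, even and odd alike, and to exclude poles by the dichotomy
in sec.~2.1. After this no representations, invariant form, Weyl group
or Shapovalov determinant are needed, and Chevalley's theorem is a
consequence of the argument.

\ssec{0.4. Main result and conjectures}
The following is the Main Theorem of \cite{S}.

\begin{statement}{Theorem A}
Let $\fg$ belong to the list $(0.1)$ or be a semisimple Lie algebra.
Then the restriction map $S(\fg^*)^\fg\to S(\fh^*)$ is injective, and
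\[
I(\fg)=\bigcap_{\alpha\in\tilde R}I(\fg(\alpha)).\tag{0.2}
\]
The same holds if each $\fg(\alpha)$ is replaced by any subalgebra
between $\fg(\alpha)$ and $\fg[\alpha]$.
\end{statement}

As $\fg(\alpha)=\fg(-\alpha)$, positive roots suffice in (0.2). The last
sentence of the theorem covers the other description of $\fg(\alpha)$
used in \cite{S}, namely
$\fh\oplus\bigoplus_{k\in\Z\setminus0}\fg_{k\alpha}$. We deduce
Theorem A from a statement which does not refer to any list.

\begin{statement}{Theorem B}
For every Lie superalgebra $\fg$ and every Cartan subalgebra $\fh$, the
restriction map $S(\fg^*)^\fg\to S(\fh^*)$ is injective, and
\[
I(\fg)=\bigcap_{\alpha\in\tilde R}I(\fg[\alpha]).\tag{0.3}
\]
\end{statement}

For diagonal $\fh$, which is all that Theorem A requires, the whole
proof is \S1 together with sec.~2.1. The list (0.1) enters only
afterwards, to compare $\fg(\alpha)$ with $\fg[\alpha]$.

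The Appendix removes the assumption that $\fh$ is diagonal. It follows
that (0.2) holds for all simple Lie superalgebras, as predicted in
\cite[Conjecture 0.4.2]{S}. Conjecture 0.4.3 of \cite{S} extends (0.2)
to all Lie superalgebras. Theorem B proves it with $\fg[\alpha]$ in
place of $\fg(\alpha)$, and Example A3 shows that this change is
necessary.

\ssec{0.5. Summary: the explicit conditions}
Let $\fg$ be as in Theorem A, with $\fh$ diagonal. Let $W$ be the Weyl
group of $\fg_\ev$ or, for the vectorial series, of the linear part
$\fr{gl}(n)$ or $\fr{sl}(n)$. Call $\alpha\in\tilde R$ \emph{isotropic}
if $\fg_{\pm\alpha}$ are odd and $\alpha([\fg_\alpha,\fg_{-\alpha}])=0$.
For such a root choose bases $u_i$ of $\fg_\alpha$ and $v_j$ of
$\fg_{-\alpha}$, and form the matrix $M_\alpha=(D_{[u_i,v_j]})$, where
$D_h$ is the derivative along $h\in\fh$.

\begin{statement}{Corollary C}
A polynomial $f\in S(\fh^*)$ lies in $I(\fg)$ if and only if it is
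$W$-invariant and, for all isotropic $\alpha$ and all $k\ge1$, every
$k\times k$ minor of $M_\alpha$ maps $f$ into the ideal $(\alpha^k)$.
\end{statement}

If $\fg_\alpha$ or $\fg_{-\alpha}$ is one-dimensional, the condition at
$\alpha$ reads $D_hf\in(\alpha)$ for $h\in[\fg_\alpha,\fg_{-\alpha}]$.
For $\fr{sl}(2|2)$, $\fr{psl}(2|2)$ and $\fr{spe}(4)$ one has
$M_\alpha=\operatorname{diag}(D_{h_1},D_{h_2})$, which adds the
condition $D_{h_1}D_{h_2}f\in(\alpha^2)$. So we also recover the form
of the theorem given in \cite[\S2]{S}. The lists of generators and the
anti-invariant polynomials of \cite{S} are not treated here.

\section*{\S1. Preliminaries}

In \S\S1--3 the Cartan subalgebra $\fh$ is diagonal.

\ssec{1.1. Power series along $\fh$}
Choose a basis $e_1,\dots,e_r$ of $\bigoplus_\alpha\fg_\alpha$
consisting of even or odd root vectors. Let $\alpha_i$ be the root of
$e_i$; repetitions are allowed. Let $x_1,\dots,x_r\in\fg^*$ be the dual
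coordinates, vanishing on $\fh$, and extend the elements of $\fh^*$ by
zero on the root spaces. With $P=S(\fh^*)$ and $K$ its field of
fractions,
\[
S(\fg^*)=P[x_1,\dots,x_r]\ \subset\ A:=K[[x_1,\dots,x_r]].
\]
We write $F\in A$ as $\sum_\nu x^\nu F_\nu$ with $F_\nu\in K$, where
$\nu_i\le1$ if $e_i$ is odd. The constant term $F_0$ is the restriction
of $F$ to $\fh$. Let $A_k$ consist of the series with $F_\nu=0$ for
$|\nu|<k$, and let $\partial_i$ be the left derivative in $x_i$.

An element $y\in\fg$ acts on $S(\fg^*)$ as the superderivation given by
\[
(yl)(z)=-(-1)^{p(y)p(l)}\,l([y,z]),\qquad l\in\fg^*,\ z\in\fg,
\]
where $p$ is the parity. This action extends uniquely to $K[x]$ by the
quotient rule. It lowers the degree in $x$ by at most one, so it extends
term by term to $A$. Thus $A$ is a $\fg$-module.

\begin{statement}{1.2. Lemma}
If $G\in A_k$, then
\[
e_iG\equiv(-1)^{p(e_i)}\alpha_i\,\partial_iG\pmod{A_k}.\tag{1.1}
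\]
If $h\in\fh$ and $G\in A$, then $(hG)_0=0$.
\end{statement}

\begin{proof}
We have $[e_i,h]=-\alpha_i(h)e_i$. Hence the restriction of $e_il$ to
$\fh$ is $0$ for $l\in\fh^*$, and is
$(-1)^{p(e_i)}\delta_{ij}\alpha_i$ for $l=x_j$. So the superderivation
$e_i-(-1)^{p(e_i)}\alpha_i\partial_i$ maps $\fg^*$ into $A_1$. By the
Leibniz rule it preserves every $A_k$. Finally, $h$ kills $K$ and
multiplies each $x_j$ by a scalar.
\end{proof}

\begin{statement}{1.3. Proposition}
Every $f\in P$ is the constant term of exactly one $\fg$-invariant
series $\hat f=\hat f_\fg\in A$.
\end{statement}

\begin{proof}
Put $e^\nu=e_1^{\nu_1}\cdots e_r^{\nu_r}\in U(\fg)$ and
$\alpha^\nu=\alpha_1^{\nu_1}\cdots\alpha_r^{\nu_r}\in P$. Iterating
(1.1), we get for $G\in A_k$
\[
(e^\nu G)_0=0\ \text{ if }|\nu|<k,\qquad
(e^\nu G)_0=\pm\,\nu!\,\alpha^\nu G_\nu\ \text{ if }|\nu|=k.\tag{1.2}
\]
So a system of equations $(e^\nu F)_0=c_\nu$, with one $c_\nu\in K$ for
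each $\nu$, is triangular and has exactly one solution $F\in A$: the
equations with $|\nu|=k$ determine the terms of degree $k$ from those
of lower degree.

An invariant series with constant term $f$ must be the solution $F$ of
\[
F_0=f,\qquad (e^\nu F)_0=0\ \text{ for }\nu\ne0.\tag{1.3}
\]
It remains to see that this $F$ is invariant. By the
Poincar\'e--Birkhoff--Witt theorem, the augmentation ideal $U(\fg)\fg$
is spanned by $\fh U(\fg)$ and the $e^\nu$ with $\nu\neq0$. By Lemma 1.2
and (1.3), $(uF)_0=0$ for all $u\in U(\fg)\fg$. Thus for $y\in\fg$ the
series $yF$ satisfies $(e^\nu\,yF)_0=0$ for all $\nu$. By uniqueness of
solutions, $yF=0$.
\end{proof}

In particular, the restriction map $S(\fg^*)^\fg\to P$ is injective,
and $f\in I(\fg)$ if and only if $\hat f$ is a polynomial, i.e.\ lies
in $P[x]$.

\begin{statement}{1.4. Corollary}
Let $\fa$ and $\fg$ have the same Cartan subalgebra $\fh$, and let
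$\varphi\colon\fa\to\fg$ be a homomorphism which is the identity on
$\fh$. Then $\varphi^*\hat f_\fg=\hat f_\fa$.
\end{statement}

\begin{proof}
As $\varphi(\fa_\alpha)\subset\fg_\alpha$, the map $\varphi^*$ fixes $P$
and sends each $x_i$ to a linear combination of root coordinates of
$\fa$. So it is defined on series, commutes with $\fa$, and preserves
constant terms. Now use uniqueness.
\end{proof}

\section*{\S2. Invariant polynomials on Lie superalgebras}

\ssec{2.1. Proof of Theorem B for diagonal $\fh$}
An invariant restricts to an invariant on any subalgebra, which gives
the inclusion $\subset$ in (0.3). Let $f$ lie in the right hand side.
We may take $f$ homogeneous, of degree $d$.

Note that $f\in I(\fg[\alpha])$ for \emph{every} $\alpha\in R$. Indeed,
if $\C\alpha$ does not meet $\tilde R$, then the root spaces of
$\fg[\alpha]$ span an ideal, and $f$ pulls back to an invariant along
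the projection $\fg[\alpha]\to\fh$.

Let $F=\hat f_\fg$. We prove by induction on $k=|\nu|$ that
$F_\nu\in P$. This is clear for $k=0$. For $k>0$ write $F=F'+F''$,
where $F''\in A_k$ and $F'$ collects the terms of degree less than $k$.
By induction $F'\in P[x]$, so
\[
e_iF''=-e_iF'\in P[x].
\]
Taking the terms of degree $k-1$ and using (1.1), we obtain
\[
\alpha_iF_\nu\in P\qquad\text{whenever }|\nu|=k\text{ and }\nu_i>0.
\tag{2.1}
\]
Now consider the roots $\alpha_i$ with $\nu_i>0$. There are two cases.

\begin{enumerate}
\item[(a)] \emph{Two of them are not proportional.} They are coprime in
$P$, so (2.1) gives $F_\nu\in P$.
\item[(b)] \emph{They all lie on one line $\C\alpha$.} By Corollary 1.4
for the inclusion $\fg[\alpha]\subset\fg$, the function $F_\nu$ is a
coefficient of $\hat f_{\fg[\alpha]}$. This series is a polynomial, so
$F_\nu\in P$.
\end{enumerate}

Finally, the automorphism of $A$ which multiplies $\fg^*$ by
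$c\in\C^\times$ commutes with $\fg$. By uniqueness it sends $F$ to
$c^dF$. So the polynomial $F_\nu$ is homogeneous of degree $d-|\nu|$,
and it vanishes for $|\nu|>d$. Hence $F\in P[x]$ and $f\in I(\fg)$.
\qed

\medskip

We turn to the list (0.1). For its nilpotent members, such as
$\fr{sl}(1|1)$, we have $\fg=\fh$, and for $\fr{spe}(2)$ we have
$\fg=\fg(\alpha)$. In these cases Theorem A holds trivially, apart from
injectivity for $\fr{spe}(2)$, which is covered by the Appendix. For
all other members the standard Cartan subalgebra is diagonal.

\begin{statement}{2.2. Lemma}
Let $\fg$ be as in Theorem A, with $\fh$ diagonal, and let
$\alpha\in\tilde R$. Then $\fg[\alpha]=\fg(\beta)\oplus\fn$ for some
$\beta\in\tilde R\cap\C\alpha$ and some ideal $\fn$ of $\fg[\alpha]$.
\end{statement}

\begin{proof}
If $R\cap\C\alpha=\{\pm\alpha\}$, then $\fg[\alpha]=\fg(\alpha)$. The
root systems \cite{K1} show that other lines occur only in the
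following cases.

\underline{$\fr{osp}(2m+1|2n)$, $\fr{ag}_2$ and
$\tsvect(0|2)\cong\fr{osp}(1|2)$}. The line contains the roots
$\pm\beta,\pm2\beta$ of a copy of $\fr{osp}(1|2)$, and
$\fg[\alpha]=\fg(\beta)$.

\underline{$\fr{svect}(0|2)$}. This is the sum of
$\fg(\beta)=\fr{sl}(2)$ and the odd ideal of constant vector fields.

\underline{$\fr{svect}(0|n)$ and $\tsvect(0|n)$ for $n\ge3$, including
$\fr{spe}(3)\cong\fr{svect}(0|3)$}. The first algebra consists of the
divergence free vector fields in odd variables $\xi_1,\dots,\xi_n$. The
second, for even $n$, is $(1+\xi_1\cdots\xi_n)\fr{svect}(0|n)$. Let
$\eps_i$ be the weight of $\xi_i$, so that $\sum\eps_i=0$. A root is a
vector with entries $0,\pm1$, at most one of them $-1$, taken modulo
$(1,\dots,1)$. Its largest and smallest entries differ by $1$ or $2$.
So if a root is $c$ times another root with $|c|>1$, then all its
entries are $\pm1$, and it equals $-2\eps_j$ for some $j$.

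The roots on the line $\C\eps_j$ are $\pm\eps_j$ and $-2\eps_j$. The
space $\fg_{-2\eps_j}$ is spanned by
$w=(\prod_{i\ne j}\xi_i)\,\partial/\partial\xi_j$. The field $w$ and the
fields in $\fg_{\eps_j}$ vanish at the origin, hence so do their
brackets. These brackets lie in $\fg_{-\eps_j}$, which is spanned by a
field not vanishing at the origin, so they are zero. Thus $\C w$ is an
ideal of $\fg[\eps_j]$. Take $\beta=\eps_j$, with $\fn=0$ if
$w\in\fg(\beta)$ and $\fn=\C w$ otherwise.
\end{proof}

\ssec{2.3. Proof of Theorem A}
In the notation of Lemma 2.2, invariants pull back along the projection
$\fg[\alpha]\to\fg(\beta)$. So $I(\fg(\beta))\subset I(\fg[\alpha])$,
and sec.~2.1 gives
\[
\bigcap_{\beta\in\tilde R}I(\fg(\beta))\subset
\bigcap_{\alpha\in\tilde R}I(\fg[\alpha])=I(\fg).
\]
Conversely, if $\fg(\alpha)\subset\fa\subset\fg[\alpha]$, then
$I(\fg)\subset I(\fa)\subset I(\fg(\alpha))$ by restriction. This proves
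both forms of (0.2). Injectivity was shown in Proposition 1.3. \qed

\section*{\S3. The subalgebras of rank one}

We prove Corollary C by computing each term of (0.2). The root systems
show that every $\alpha\in\tilde R$ falls under one of the three cases
below. For the vectorial series with $n\ge3$, the roots $\eps_i-\eps_j$
fall under 3.1 and the roots $\pm\eps_j$ under 3.2. The only other
elements of $\tilde R$ are the roots $\sum_{i\in J}\eps_i$ of
$\fr{svect}$ and $\tsvect$ with $2\le|J|\le n-2$. They fall under 3.3,
since the two root spaces have degrees $|J|$ and $n-|J|$, and there are
no vector fields of degree $n$.

\ssec{3.1. Reflections}
Let $\fg(\alpha)$ be the direct sum of $\ker\alpha$ and $\fr{sl}(2)$ or
$\fr{osp}(1|2)$. An element of $SL(2)$ induces the reflection
$s_\alpha$, so $I(\fg(\alpha))\subset P^{s_\alpha}$. The algebra
$P^{s_\alpha}$ is generated by $\alpha^2$ and the coordinates on
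$\ker\alpha$. These coordinates are invariants, and $\alpha^2$ is the
restriction of a multiple of $\str(\ad x)^2$. So
$I(\fg(\alpha))=P^{s_\alpha}$. These reflections generate $W$.

\ssec{3.2. Isotropic roots}
Here $\fg(\alpha)=\fh\oplus\fg_\alpha\oplus\fg_{-\alpha}$, except that
for $\tsvect$ we must first divide by the ideal $\C w$. By
Corollary~1.4 this division does not change $\hat f$. Put
$h_{ij}=[u_i,v_j]$. For $l\in\fh^*$ we have
\begin{gather*}
u_il=-\sum_jl(h_{ij})v_j^*,\qquad u_iu_m^*=-\delta_{im}\alpha,\qquad
u_iv_m^*=0,\\
v_jl=-\sum_il(h_{ij})u_i^*,\qquad v_jv_m^*=\delta_{jm}\alpha,\qquad
v_ju_m^*=0 .
\end{gather*}
In particular $\alpha$ is invariant, and substitution shows that
\[
\hat l=l+\alpha^{-1}\sum_{i,j}l(h_{ij})\,v_j^*u_i^*\tag{3.1}
\]
is invariant. The map $f\mapsto\hat f$ is an algebra homomorphism by
uniqueness, so Taylor's formula gives
\[
\hat f=\exp\Bigl(\alpha^{-1}\sum_{i,j}v_j^*u_i^*D_{h_{ij}}\Bigr)f .
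\]
For $i_1<\dots<i_k$ and $j_1<\dots<j_k$, the coefficient of
$v_{j_1}^*u_{i_1}^*\cdots v_{j_k}^*u_{i_k}^*$ in $\hat f$ is
$\alpha^{-k}\det(D_{h_{i_aj_b}})f$. So $\hat f$ is a polynomial exactly
when the condition of Corollary C holds at $\alpha$.

\ssec{3.3. Commuting root spaces}
If $[\fg_\alpha,\fg_{-\alpha}]=0$, then the root spaces of
$\fg(\alpha)$ span an ideal, and $I(\fg(\alpha))=P$. This completes the
proof of Corollary C. \qed

\section*{Appendix. Arbitrary Cartan subalgebras}

\ssec{A1. Proof of Theorem B in general}
Now $P=S(\fh^*)=S(\fh_\ev^*)\otimes\Lambda(\fh_\od^*)$. Let $K$ be
obtained from $P$ by inverting the nonzero elements of $S(\fh_\ev^*)$,
and define $e_i$, $\alpha_i$, $x_i$ and $A$ as in sec.~1.1, using the
generalized root spaces. Since $\fh$ preserves itself and each
$\fg_\alpha$, we have $(hG)_0=h(G_0)$ for $h\in\fh$. Let
$a_{ij}\in\fh^*$ be the restriction of $e_ix_j$ to $\fh$. The proof of
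Lemma 1.2 gives
\[
e_iG\equiv\sum_ja_{ij}\,\partial_jG\pmod{A_k}
\qquad\text{for }G\in A_k.\tag{A.1}
\]
The even supermatrix $(a_{ij})$ is block diagonal, with one block for
each root $\alpha$. Modulo the nilpotent ideal generated by
$\fh_\od^*$, this block is, up to transposition and signs of rows, the
matrix of $\ad h$ on $\fg_\alpha$, viewed as a function of
$h\in\fh_\ev$. Its determinant is then $\pm\alpha^{\dim\fg_\alpha}$. So
the block is invertible over $P[\alpha^{-1}]$. Let $(b_{ij})$ be the
inverse of $(a_{ij})$.

\emph{Proposition 1.3 holds for $f\in P^\fh$.} The elements
$z_m=\sum_jx_jb_{jm}$ are new coordinates of $A$ over $K$, with the same
filtration, and $\sum_ja_{ij}\partial_j=\partial/\partial z_i$. In these
coordinates (1.2) holds without the factor $\alpha^\nu$. So the system
is again triangular, and (1.3) has a unique solution $F$. For a monomial
$v\in U(\fh)$ we have $(ve^\nu F)_0=v\bigl((e^\nu F)_0\bigr)$. This
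vanishes unless $v=1$ and $\nu=0$, because $f$ is $\fh$-invariant. Hence
$(uF)_0=0$ for $u\in U(\fg)\fg$, and $F$ is invariant as before.
Injectivity and Corollary 1.4 follow in the same way.

\emph{The proof in sec.~2.1 goes through.} Return to the coordinates
$x_i$. In the inductive step, let $F^{(k)}$ be the part of $F$ of degree
$k$. By (A.1), $\sum_ja_{ij}\partial_jF^{(k)}\in P[x]$ for all $i$.
Inverting one block at a time, we get in place of (2.1)
\[
F_\nu\in P[\alpha_i^{-1}]\qquad
\text{whenever }|\nu|=k\text{ and }\nu_i>0.
\]
This suffices in case (a): since $P$ is free over $S(\fh_\ev^*)$, we
have $P[\alpha^{-1}]\cap P[\beta^{-1}]=P$ when $\alpha$ and $\beta$ are
not proportional. The rest of sec.~2.1 is unchanged. \qed

\begin{statement}{A2. Corollary}
Formula $(0.2)$ holds for every simple Lie superalgebra, and also for
$\fr{q}(n)$, $\fr{sq}(n)$ and $\fr{po}(0|n)$.
\end{statement}

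\begin{proof}
By Kac's classification \cite{K1}, the simple Lie superalgebras not
covered by Theorem A are $\fr{psq}(n)$ and the Hamiltonian series. The
roots in the queer case are the $\eps_i-\eps_j$. In the Hamiltonian and
Poisson cases they have coordinates $0,\pm1$ in a basis of weights of
the standard $\fr{o}(n)$-module. So proportional roots agree up to sign,
$\fg[\alpha]=\fg(\alpha)$ for all $\alpha$, and Theorem B applies.
\end{proof}

\ssec{A3. Example}
Formula (0.2) can fail for other Lie superalgebras. Let $\fg$ have even
basis $t,z$ and odd basis $u_2,v_2,u_3,v_3$, with nonzero brackets
\[
[t,u_m]=mu_m,\qquad[t,v_m]=-mv_m,\qquad[u_m,v_m]=z\qquad(m=2,3).
\]
Let $\tau,\zeta$ be the basis of $\fh^*$ dual to $t,z$. The roots are
$\pm2\tau$ and $\pm3\tau$. As in (3.1),
\[
\hat\tau=\tau,\qquad
\hat\zeta=\zeta+\frac{v_2^*u_2^*}{2\tau}+\frac{v_3^*u_3^*}{3\tau}.
\]
For $f=\tau\zeta^2$, the only term of $\hat f$ with a pole is
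$v_2^*u_2^*v_3^*u_3^*/(3\tau)$. It vanishes on $\fg(2\tau)$ and on
$\fg(3\tau)$. So $f$ lies in the right hand side of (0.2) but not in
$I(\fg)$.

\end{document}
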